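\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wave front sets of convolutions on groupoids]{A short proof of the wave front set formula for convolution on groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lescure, Manchon and Vassout proved that the compactly supported admissible distributions on a Lie groupoid $G$ form a unital involutive algebra in which $\WF(u*v)\subset\WF(u)*\WF(v)$, the last product being that of the cotangent groupoid. We give a short proof. Convolution is defined by transposition and its Fourier transform is written as one integral. The inclusion then follows from integration by parts and the compactness of a sphere, with no appeal to the theorems on wave front sets of tensor products, restrictions and push-forwards. We also recover the algebra of bi-transversal distributions, the description of $G$-operators, and the product under a weaker condition on wave front sets.
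\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The main one is an elementary proof of the theorem of Lescure, Manchon and Vassout \cite{LMV} on the singularities of a convolution product on a Lie groupoid. The other is to build the product itself in a form that leads directly to this proof, so that no result of \cite{LMV} has to be assumed.

Distributions transversal to a submersion were introduced by Androulidakis and Skandalis \cite{AS}. Let $r,s:G\rightrightarrows M$ be a Lie groupoid, with $M$ compact as in \cite{LMV}. By \cite[Theorem 20]{LMV}, the compactly supported distributions transversal to both $r$ and $s$ form a unital involutive algebra $\cE'_{r,s}(G)$ under convolution. The main theorem \cite[Theorem 28]{LMV} concerns the space of \emph{admissible} distributions
\[
 \cE'_a(G)=\{u\in\cE'(G)\ ;\ \WF(u)\cap(\ker dr)^\perp=\WF(u)\cap(\ker ds)^\perp=\emptyset\}.
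\]
It states that $\cE'_a(G)$ is a unital involutive subalgebra of $\cE'_{r,s}(G)$ and that
\[
 \WF(u_1*u_2)\subset\WF(u_1)*\WF(u_2),\qquad u_1,u_2\in\cE'_a(G),
\]
where covectors are multiplied in the groupoid $T^*G$ of Coste, Dazord and Weinstein \cite{CDW}. This result underlies the calculus of Fourier integral operators on groupoids \cite{LV1,LV2}.

The proof in \cite{LMV}, which is the only one we know of, constructs the product twice. The first construction uses a kernel theorem for submersions and a fibered product of distributions on the manifold $G^{(2)}$ of composable pairs. The second restricts $u_1\otimes u_2$ to $G^{(2)}$ by H\"ormander's pull-back theorem. The two are identified, and the wave front set is followed through a tensor product, a restriction and a push-forward, with one general theorem for each step.

Here only smooth densities ever appear on $G^{(2)}$. After localization, Fourier inversion in each factor gives
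\[
 \widehat{\chi(u_1*u_2)}(\theta)=\iint\widehat u_1(\xi_1)\,\widehat u_2(\xi_2)\,I(\xi_1,\xi_2,\theta)\,d\xi_1\,d\xi_2,
\]
where $I$ is an integral over composable pairs $(\alpha,\beta)$ with phase $\xi_1\cdot\alpha+\xi_2\cdot\beta-\theta\cdot(\alpha\beta)$. This phase is stationary exactly when $\theta$ is the product of $\xi_1$ and $\xi_2$ in $T^*G$. We treat $(\xi_1,\xi_2,\theta)$ as a single frequency. Away from the expected wave front set, some factor of the integrand decays rapidly in each direction, so the integrand decays rapidly in all variables together. There is no need to compare the sizes of $\xi_1,\xi_2,\theta$ or to split the domain of integration.

Several ingredients are borrowed. Fourier inversion followed by non-stationary phase is the mechanism of H\"ormander's proof of the pull-back theorem \cite[Theorem 8.2.4]{H}, and the case of the pair groupoid is contained in \cite[Theorem 8.2.14]{H}. Our algebraic part is a rearrangement of known ideas. Van Erp and Yuncken \cite{VY} define convolution by an iterated pairing and use a density on $M$ to compare the two fibrations; see also \cite{AMY}. The transposition identities that we take as a definition appear as a theorem in \cite{LV2}. Deducing associativity from the composition of invariant operators is classical for Lie groups. What we contribute is the argument of Section \ref{sec:wf}, and the observation that it needs nothing about the product beyond these identities.

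Section \ref{sec:prelim} contains three elementary lemmas and lists the facts about wave front sets that we use. The algebra $\cE'_{r,s}(G)$ is built in Section \ref{sec:conv}. Section \ref{sec:op}, which is not used afterwards, deduces the description of $G$-operators. The main theorem is proved in Section \ref{sec:wf}. We work with ordinary densities, and the Appendix translates this into the half-densities of \cite{LMV}.

\section{Transversality, decay, wave front sets}\label{sec:prelim}

Manifolds are Hausdorff and second countable. We write $\cD'(Z)$ and $\cE'(Z)$ for the strong duals of $C_c^\infty(Z)$ and $C^\infty(Z)$, so that smooth densities are distributions. Spaces $\cL(E,F)$ of continuous linear maps carry the topology of uniform convergence on bounded sets. For this topology, composition is separately continuous.

\subsection{Distributions transversal to a submersion}
Fix a compact manifold $M$ and a smooth positive density $\mu$ on it. Let $\pi:Z\to M$ be a submersion.

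\begin{defn}[\cite{AS}]
A distribution $u\in\cD'(Z)$ is \emph{$\pi$-transversal} if $\pi_*(au)$ is smooth for every $a\in C_c^\infty(Z)$. In other words, there is $\pi_u(a)\in C^\infty(M)$ such that
\begin{equation}\label{eq:transv}
 \scal{u}{a\,\pi^*h}=\int_M\pi_u(a)\,h\,\mu,\qquad h\in C^\infty(M).
\end{equation}
These distributions form the space $\cD'_\pi(Z)$, and $\cE'_\pi(Z)=\cD'_\pi(Z)\cap\cE'(Z)$.
\end{defn}

By \eqref{eq:transv}, the map $\pi_u$ has a closed graph on the Fr\'echet space of functions supported in a given compact set. Hence $\pi_u\in\cL(C_c^\infty(Z),C^\infty(M))$. If $u$ has compact support, a cut-off gives $\pi_u\in\cL(C^\infty(Z),C^\infty(M))$. As in \cite{LMV}, these two spaces of operators provide the topologies of $\cD'_\pi(Z)$ and $\cE'_\pi(Z)$.

\begin{lem}\label{lem:fibers}
\begin{enumerate}
\item[(a)] For $u\in\cD'_\pi(Z)$ and $x\in M$, there is a distribution $u_x$ on $\pi^{-1}(x)$, supported in $\supp u$, such that $\pi_u(a)(x)=\scal{u_x}{a|_{\pi^{-1}(x)}}$.
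\item[(b)] Let $Q$ be a manifold, $u\in\cE'_\pi(Z)$ and $F\in C^\infty(Z\times Q)$. The function $(x,q)\mapsto\pi_u(F(\cdot,q))(x)$ is smooth, and this defines a continuous map
\[
 \cE'_\pi(Z)\longrightarrow\cL(C^\infty(Z\times Q),C^\infty(M\times Q)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Taylor's formula and a partition of unity, a test function vanishing on $\pi^{-1}(x)$ is a finite sum of terms $b\,\pi^*h$ with $h(x)=0$. By \eqref{eq:transv}, $\pi_u(b\,\pi^*h)=h\,\pi_u(b)$, which vanishes at $x$. So $u_x$ is well defined by extending test functions from the fiber to $Z$.

(b) Recall that $C^\infty(Z\times Q)=C^\infty(Q,C^\infty(Z))$, and likewise for $M$ \cite[Chapter 40]{T}. Since $\pi_u$ is continuous and linear, the function is smooth and its $q$-derivatives are $\pi_u(\partial_q^kF(\cdot,q))$. This gives continuity in $F$. Continuity in $u$ follows because $\partial_q^kF(\cdot,q)$ stays bounded in $C^\infty(Z)$ when $F$ stays bounded and $q$ stays in a compact set.
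\end{proof}

\subsection{Directions of rapid decay}
We say that a function $A$ on $\RR^d$ \emph{decays at} $z_0\neq0$ if there is an open cone containing $z_0$ on which $A(z)=O((1+|z|)^{-N})$ for every $N$.

By definition, $(x,\xi)\notin\WF(v)$ means that $\widehat{\chi v}$ decays at $\xi$ for some test function $\chi$ with $\chi(x)\ne0$. We use the first properties of this notion \cite[Section 8.1]{H}. The set $\WF(v)$ is a closed cone in the complement of the zero section, $\WF(v+w)\subset\WF(v)\cup\WF(w)$, and $\WF(av)\subset\WF(v)$ for smooth $a$. If $v\in\cE'(\RR^n)$, then $\widehat v$ has polynomial growth and, by \cite[Proposition 8.1.3]{H},
\begin{equation}\label{eq:wf}
 \widehat v\text{ decays at }\xi\neq 0\quad\text{unless}\quad(x,\xi)\in\WF(v)\text{ for some }x.
\end{equation}
We also use the invariance of $\WF$ under changes of coordinates, which the statement of the main theorem presupposes.

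\begin{lem}\label{lem:decay}
\begin{enumerate}
\item[(a)] Let $A_1,\dots,A_k$ have polynomial growth on $\RR^d$. If at each unit vector one of them decays, then $A_1\cdots A_k$ is rapidly decreasing.
\item[(b)] Let $\omega$ be a smooth compactly supported density on a manifold $Y$ and let $\Phi:Y\to\RR^d$ be smooth. The bounded function $z\mapsto\int_Ye^{iz\cdot\Phi}\omega$ decays at every unit vector $z_0$ such that $z_0\cdot\Phi$ has no critical point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The product decays at every unit vector, and the sphere is compact.

(b) Choose a vector field $X$ with $X(z_0\cdot\Phi)=1$. For unit vectors $z$ near $z_0$ we have $c_z=X(z\cdot\Phi)\ge1/2$ on $\supp\omega$. Integrating by parts $N$ times with $e^{i\lambda z\cdot\Phi}=(i\lambda c_z)^{-1}Xe^{i\lambda z\cdot\Phi}$ bounds the value at $\lambda z$ by $C_N\lambda^{-N}$, uniformly in $z$.
\end{proof}

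\begin{lem}\label{lem:adm}
If $\WF(u)\cap(\ker d\pi)^\perp=\emptyset$, then $u$ is $\pi$-transversal.
\end{lem}

\begin{proof}
We may take $a$ supported in a chart where $\pi(x,y)=x$. The Fourier transform of $\pi_*(au)$ is then $\widehat{au}(\xi,0)$, which decays at every $\xi\ne0$ by \eqref{eq:wf}.
\end{proof}

\section{The convolution algebra of transversal distributions}\label{sec:conv}

Let $G\rightrightarrows M$ be a Lie groupoid of dimension $n$, with inversion $\iota$ and fibers $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$. The set $G^{(2)}=\{(\alpha,\beta)\ ;\ s(\alpha)=r(\beta)\}$ is a closed submanifold of $G\times G$. The multiplication $m$ and the projections $\mathrm{pr}_1,\mathrm{pr}_2$ are submersions from $G^{(2)}$ to $G$. We omit $G$ from the names of function spaces. For $u\in\cD'_s$ and $v\in\cD'_r$, Section \ref{sec:prelim} provides operators $s_u$, $r_v$ and distributions $u_x$ on $G_x$, $v^x$ on $G^x$.

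If $u,v$ are smooth densities, then $\mu$ and the densities $u_x\otimes v^x$ on $G_x\times G^x$ combine into a smooth density $u\times v$ on $G^{(2)}$. For compact supports, the usual convolution is given by (see the Appendix)
\begin{equation}\label{eq:smooth}
 \scal{u*v}{f}=\int_{G^{(2)}}(f\circ m)\;u\times v .
\end{equation}
To extend it, we integrate out one variable. For $u\in\cD'_s$, $v\in\cD'_r$ and a test function $f$, put
\[
 L_uf(\beta)=\scal{u_{r(\beta)}}{f(\,\cdot\,\beta)},\qquad
 R_vf(\alpha)=\scal{v^{s(\alpha)}}{f(\alpha\,\cdot\,)}.
\]

\begin{lem}\label{lem:LR}
\begin{enumerate}
\item[(a)] The map $u\mapsto L_u$ is continuous from $\cE'_s$ to $\cL(C^\infty,C^\infty)$ and from $\cD'_s$ to $\cL(C_c^\infty,C^\infty)$. If $u\in\cE'_s$, then $L_u$ also acts continuously on $C_c^\infty$. The same holds for $R$, with $r$ in place of $s$.
\item[(b)] If $u\in\cD'_s$, $v\in\cD'_r$ and one of them has compact support, then $\scal{v}{L_uf}=\scal{u}{R_vf}$ for all $f\in C_c^\infty$.
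\end{enumerate}
\end{lem}

\begin{proof}
Assume first that $u$ and $v$ have compact supports. Using a tubular neighborhood of $G^{(2)}$ and a cut-off, extend $f\circ m$ to a function $F\in C^\infty(G\times G)$ depending linearly and continuously on $f\in C^\infty$. Then
\[
 L_uf(\beta)=s_u(F(\cdot,\beta))(r(\beta)),\qquad R_vf(\alpha)=r_v(F(\alpha,\cdot))(s(\alpha)),
\]
and Lemma \ref{lem:fibers}(b) gives the first assertion. The right-hand sides make sense for every $F\in C^\infty(G\times G)$. Pairing them with $v$ and $u$ respectively gives two continuous linear forms in $F$. By \eqref{eq:transv}, both take the value $\int_Ms_u(a)\,r_v(b)\,\mu$ at $F=a\otimes b$. Such functions span a dense subspace \cite[Chapter 39]{T}, which proves (b) in this case.

Now let $u\in\cD'_s$. If $f$ is supported in a compact set $K$, then $L_uf=L_{\psi u}f$ on a compact set $K'$ for any $\psi\in C_c^\infty$ equal to $1$ on $K(K')^{-1}$. Moreover $u\mapsto\psi u$ is continuous from $\cD'_s$ to $\cE'_s$, and
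\begin{equation}\label{eq:supp}
 L_uf=0\quad\text{outside}\quad(\supp u)^{-1}\supp f.
\end{equation}
This proves the rest of (a). It also shows that neither side of (b) changes when the factor with non-compact support is cut off outside a large compact set.
\end{proof}

\begin{defn}\label{def:conv}
Let $u,v\in\cD'$, one of them with compact support. We set
\[
 u*v=v\circ L_u\quad\text{if }u\in\cD'_s,\qquad\qquad u*v=u\circ R_v\quad\text{if }v\in\cD'_r.
\]
\end{defn}

By Lemma \ref{lem:LR}(b) the two formulas agree when both apply. They extend \eqref{eq:smooth}, and they are the iterated pairings by which the product of \cite{LMV} acts on a test function. We also set
\[
 \scal{\delta}{f}=\int_Mf\mu,\qquad f^\star=\overline{f\circ\iota},\qquad\scal{u^\star}{f}=\overline{\scal{u}{f^\star}}.
\]

\begin{thm}\label{thm:alg}
Convolution is separately continuous from $\cE'_s\times\cE'$ to $\cE'$ and from $\cE'_s\times\cE'_s$ to $\cE'_s$. With one factor fixed, it remains continuous when $\cE'$ is replaced by $\cD'$ for the other factor and for the product. The symmetric statements hold for an $r$-transversal right factor. The spaces $\cE'_s$ and $\cE'_r$ are associative algebras with unit $\delta$, and $\cE'_{r,s}=\cE'_r\cap\cE'_s$ is a unital algebra with involution $\star$.
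\end{thm}

\begin{proof}
We have $L_u(f\,s^*h)=(L_uf)\,s^*h$. By \eqref{eq:transv}, if $u$ and $v$ are $s$-transversal then so is $u*v$, and
\begin{equation}\label{eq:comp}
 s_{u*v}=s_v\circ L_u .
\end{equation}
Both $u*v$ and $s_{u*v}$ are thus compositions with $L_u$, and all the continuity statements follow from Lemma \ref{lem:LR}(a).

Call an operator $P$ \emph{invariant} if, for every $\gamma\in G$,
\begin{equation}\label{eq:inv}
 g=f(\,\cdot\,\gamma)\ \text{ on }G_{r(\gamma)}\quad\Longrightarrow\quad Pg=(Pf)(\,\cdot\,\gamma)\ \text{ on }G_{r(\gamma)}.
\end{equation}
Such a $g$ exists for all $f$ and $\gamma$, and $Pf(\gamma)=Pg(r(\gamma))$. So an invariant operator is determined by the map $f\mapsto Pf|_M$. The operator $L_u$ is invariant and $L_uf|_M=s_u(f)$. For $u,v\in\cE'_s$, the operator $L_vL_u$ is invariant too, and \eqref{eq:comp} gives $L_{u*v}=L_vL_u$. Hence
\[
 (u*v)*w=w\circ L_vL_u=u*(v*w).
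\]
Next, $s_\delta(f)=r_\delta(f)=f|_M$. Thus $\delta\in\cE'_{r,s}$ and $L_\delta=R_\delta=\mathrm{Id}$, so $\delta$ is a two-sided unit. The statements about $r$ are proved symmetrically. Finally, inversion exchanges $r$ with $s$ and reverses products. Therefore $\star$ exchanges $\cE'_s$ with $\cE'_r$ and $R_{u^\star}f=(L_u(f^\star))^\star$, which gives $(u*v)^\star=v^\star*u^\star$.
\end{proof}

\begin{rmk}
In \cite[Theorem 20]{LMV}, the map $u\mapsto u*v_0$ on $\cD'_s$ is written with target $\cD'_s$ for every $v_0\in\cE'$. Since $\delta*v_0=v_0$, the target must be read as $\cD'$ unless $v_0\in\cE'_s$. Theorem \ref{thm:alg} covers both cases.
\end{rmk}

\section{Invariant operators}\label{sec:op}

A $G$-operator \cite{MP} is a continuous operator on half-densities which acts along the $s$-fibers and commutes with right translations. We use the positive densities $\nu$ and $\sigma$ of the Appendix. Written in the form $f\sigma\mapsto(Pf)\sigma$, a $G$-operator is exactly a continuous linear map $P:C_c^\infty\to C^\infty$ satisfying \eqref{eq:inv}. It is \emph{compactly supported} if $\supp Pf\subset K\supp f$ for some compact set $K$ and all $f$. We recover \cite[Theorem 24]{LMV}.

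\begin{thm}
The map $k\mapsto k*\cdot$ is a bijection from $\cD'_r$ onto the space of $G$-operators, and from $\cE'_r$ onto the compactly supported ones.
\end{thm}

\begin{proof}
Let $P$ be continuous and invariant, and put $\scal{u}{f}=\int_M(Pf)\,\mu$. Taking for $\gamma$ a unit $x$ in \eqref{eq:inv} gives $P(f\,s^*h)(x)=h(x)Pf(x)$. So $u\in\cD'_s$ and $s_u(f)=Pf|_M$, whence $P=L_u$. Thus $u\mapsto L_u$ is a bijection from $\cD'_s$ onto the continuous invariant operators. If $u$ has compact support, so has $P$, by \eqref{eq:supp}. Conversely, if $P$ is supported in $K$, then $Pf|_M=0$ whenever $\supp f$ misses $K^{-1}$, so $\supp u\subset K^{-1}$.

The formula $u=\iota_*((\nu/\sigma)k)$ matches $k\in\cD'_r$ with $u\in\cD'_s$ and preserves compactness of supports. It remains to check that $k*(f\sigma)=(L_uf)\sigma$. For smooth compactly supported $k$ this is \eqref{eq:haar} below. After pairing with a test function $g$, it reads $\scal{k}{R_{f\sigma}g}=\scal{u}{R_{g\sigma}f}$ by Lemma \ref{lem:LR}(b). Both sides are weakly continuous in $k\in\cD'$, so the identity holds in general.
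\end{proof}

\section{The wave front set of a convolution product}\label{sec:wf}

In the cotangent groupoid \cite{CDW}, the relation $(\alpha,\xi_1)(\beta,\xi_2)=(\gamma,\theta)$ means that $(\alpha,\beta)\in G^{(2)}$, $\gamma=\alpha\beta$ and
\begin{equation}\label{eq:cdw}
 \theta(dm(t_1,t_2))=\xi_1(t_1)+\xi_2(t_2)\qquad\text{for all }(t_1,t_2)\in T_{(\alpha,\beta)}G^{(2)}.
\end{equation}
This relation is closed and is linear in $(\xi_1,\xi_2,\theta)$. We write $W_1*W_2$ for the set of products $p_1p_2$ with $p_j\in W_j$, and $0$ for the zero section of $T^*G$.

\begin{lem}\label{lem:cov}
Under \eqref{eq:cdw}, we have
\begin{gather*}
 \theta\perp\ker ds\iff\xi_1\perp\ker ds,\qquad
 \theta\perp\ker dr\iff\xi_2\perp\ker dr,\\
 \xi_1\perp\ker dr\iff\xi_2\perp\ker ds.
\end{gather*}
\end{lem}

\begin{proof}
Restrict \eqref{eq:cdw} to the fibers of $\mathrm{pr}_2$, $\mathrm{pr}_1$ and $m$ through $(\alpha,\beta)$. On the first, $m$ and $\mathrm{pr}_1$ are diffeomorphisms onto $s$-fibers. On the second, $m$ and $\mathrm{pr}_2$ are diffeomorphisms onto $r$-fibers. On the third, $\mathrm{pr}_1$ is a diffeomorphism onto an $r$-fiber and $\mathrm{pr}_2$ onto an $s$-fiber.
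\end{proof}

We now compute the Fourier transform of a product. Let $U_0,U_1,U_2$ be chart domains in $G$, whose points we identify with their coordinates. Let $\chi\in C_c^\infty(U_0)$. For $j=1,2$, let $v_j\in\cE'(U_j)$ and let $\psi_j\in C_c^\infty(U_j)$ equal $1$ near $\supp v_j$. Consider the smooth densities $e_j^\xi=(2\pi)^{-n}\psi_j(\gamma)e^{i\xi\cdot\gamma}|d\gamma|$. Fourier inversion, applied to $\psi_jg$, gives
\[
 \scal{v_j}{g}=\int\widehat v_j(\xi)\,\scal{e_j^\xi}{g}\,d\xi,\qquad g\in C^\infty(G).
\]
Suppose that $v_1$ is $s$-transversal and put $f(\gamma)=\chi(\gamma)e^{-i\theta\cdot\gamma}$. Apply this formula first to $\scal{v_1*v_2}{f}=\scal{v_2}{L_{v_1}f}$. Apply it next to $\scal{e}{L_{v_1}f}=\scal{v_1}{R_ef}$, where $e=e_2^{\xi_2}$. We obtain the iterated integral
\begin{equation}\label{eq:fourier}
 \widehat{\chi(v_1*v_2)}(\theta)=\int\!\!\int\widehat v_1(\xi_1)\,\widehat v_2(\xi_2)\,I(\xi_1,\xi_2,\theta)\,d\xi_1\,d\xi_2,
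\end{equation}
where, by \eqref{eq:smooth},
\[
 I(\xi_1,\xi_2,\theta)=\scal{e_1^{\xi_1}*e_2^{\xi_2}}{f}=\int_Ye^{i(\xi_1\cdot\alpha+\xi_2\cdot\beta-\theta\cdot(\alpha\beta))}\,\omega .
\]
Here $Y=(U_1\times U_2)\cap m^{-1}(U_0)$ is an open, possibly empty, subset of $G^{(2)}$, and $\omega=(\chi\circ m)\,e_1^0\times e_2^0$ is a smooth density with compact support in $Y$. The phase is critical at $(\alpha,\beta)$ if and only if \eqref{eq:cdw} holds.

\begin{prop}\label{prop:key}
Let $W_1,W_2$ be closed cones in $T^*G\setminus0$, and let $p_0=(\gamma_0,\theta_0)\in T^*G$ satisfy
\begin{equation}\label{eq:H}
 p_j\in W_j\cup0,\quad t\ge0,\quad p_1p_2=tp_0\qquad\Longrightarrow\qquad p_1,p_2\in0 .
\end{equation}
Let $\gamma_1,\gamma_2\in G$ and fix charts around $\gamma_0,\gamma_1,\gamma_2$. For $0<\varepsilon<1$, let $U_j$ be the ball of radius $\varepsilon$ about $\gamma_j$ and let $V$ be the closed cone $\{t\theta\ ;\ t\ge0,\ |\theta-\theta_0|\le\varepsilon|\theta_0|\}$. If $\varepsilon$ is small enough, then
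\begin{equation}\label{eq:four}
 \widehat v_1(\xi_1)\cdot\widehat v_2(\xi_2)\cdot\mathbf 1_V(\theta)\cdot I(\xi_1,\xi_2,\theta)
\end{equation}
is rapidly decreasing on $\RR^{3n}$, for all $v_j\in\cE'(U_j)$ with $\WF(v_j)\subset W_j$ and all $\chi,\psi_1,\psi_2$.
\end{prop}

\begin{proof}
We claim that, for small $\varepsilon$, no unit vector $z=(\xi_1,\xi_2,\theta)$ has all of the following properties:
\begin{enumerate}
\item[(i)] $U_1\times\{\xi_1\}$ meets $W_1\cup0$;
\item[(ii)] $U_2\times\{\xi_2\}$ meets $W_2\cup0$;
\item[(iii)] $\theta\in V$;
\item[(iv)] $(\alpha,\xi_1)(\beta,\xi_2)=(\alpha\beta,\theta)$ for some $(\alpha,\beta)\in Y$.
\end{enumerate}
Otherwise, let $\varepsilon\to0$ and take a limit point $(\xi_1,\xi_2,\theta)$ of such vectors. Then $p_j=(\gamma_j,\xi_j)\in W_j\cup0$, $\theta=t\theta_0$ with $t\ge0$, and $p_1p_2=tp_0$. By \eqref{eq:H}, $\xi_1=\xi_2=0$. Since $dm$ is onto, \eqref{eq:cdw} gives $\theta=0$ as well, which is impossible for a unit vector.

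Each factor of \eqref{eq:four} has polynomial growth, and it decays at $z$ when the corresponding property fails. For the first two factors this is \eqref{eq:wf}, because $\xi_j\ne0$ makes $|\xi_j|$ comparable to $|z|$ in a conic neighborhood. The third factor vanishes in a conic neighborhood. For the fourth it is Lemma \ref{lem:decay}(b). We conclude by Lemma \ref{lem:decay}(a).
\end{proof}

\begin{thm}\label{thm:main}
The space $\cE'_a(G)$ is a unital involutive subalgebra of $\cE'_{r,s}(G)$, and for all $u_1,u_2\in\cE'_a(G)$,
\[
 \WF(u_1*u_2)\subset\WF(u_1)*\WF(u_2).
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:adm} gives $\cE'_a\subset\cE'_{r,s}$. Put $W_j=\WF(u_j)$. An element of $W_j\cup0$ which annihilates $\ker dr$ or $\ker ds$ is zero. Let $p_j\in W_j\cup0$ be composable. By the last equivalence of Lemma \ref{lem:cov}, they are both zero or both nonzero. In the second case, the other two equivalences show that $p_1p_2$ annihilates neither $\ker dr$ nor $\ker ds$; in particular it is nonzero. Therefore the cone $W_1*W_2$ misses $(\ker dr)^\perp\cup(\ker ds)^\perp$, and every nonzero $p_0\notin W_1*W_2$ satisfies \eqref{eq:H}.

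Fix such a $p_0$. As $(\gamma_1,\gamma_2)$ varies, the sets $U_1\times U_2$ of Proposition \ref{prop:key} cover the compact set $\supp u_1\times\supp u_2$. By Lebesgue's number lemma, fine partitions of unity write $u_1*u_2$ as a finite sum of terms $v_1*v_2$, where $v_j=\varphi_ju_j$ and $\supp\varphi_1\times\supp\varphi_2$ lies in one of these sets. For each term, \eqref{eq:fourier} and Proposition \ref{prop:key} give, for $\theta\in V$ and every $N$,
\[
 |\widehat{\chi(v_1*v_2)}(\theta)|\le\iint\frac{C_N\,d\xi_1\,d\xi_2}{(1+|\xi_1|+|\xi_2|+|\theta|)^{N+2n+1}}\le\frac{C'_N}{(1+|\theta|)^{N}}.
\]
Choosing $\chi(\gamma_0)\ne0$, we get $p_0\notin\WF(v_1*v_2)$. This proves the inclusion, and with it $u_1*u_2\in\cE'_a$.

The space $\cE'_a$ is stable under $\star$, since conjugation changes the sign of covectors and $\iota$ exchanges $\ker dr$ with $\ker ds$. Finally, in a chart where $M=\{y=0\}$, the function $\widehat{\chi\delta}(\xi,\eta)$ is independent of $\eta$ and rapidly decreasing in $\xi$. So the elements of $\WF(\delta)$ annihilate $TM$. Since $TG|_M=TM\oplus\ker dr=TM\oplus\ker ds$, we have $\delta\in\cE'_a$.
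\end{proof}

The main theorem is now proved. Proposition \ref{prop:key} also yields the product of \cite[Theorem 29]{LMV}, where no transversality is assumed. Let $\cE'_W=\{u\in\cE'\ ;\ \WF(u)\subset W\}$. A sequence $u^k$ converges to $u$ in $\cE'_W$ if it converges weakly, the supports stay in a compact set, and $\sup_k|\widehat{\chi u^k}|$ decays at $\xi\neq0$ whenever $\chi$ is a test function in a chart and $\supp\chi\times\{\xi\}$ misses $W$ (compare \cite[Definition 8.2.2]{H}). For closed $W$, mollification makes every element of $\cE'_W$ such a limit of smooth densities \cite[Theorem 8.2.3]{H}.

\begin{thm}
Let $W_1,W_2$ be closed cones in $T^*G\setminus0$ such that $W_1*W_2$ misses the zero section, and put $W=((W_1\cup0)*(W_2\cup0))\setminus0$. The convolution of smooth densities extends uniquely to a sequentially continuous bilinear map $\cE'_{W_1}\times\cE'_{W_2}\to\cE'_W$. It agrees with Definition \ref{def:conv} when both apply.
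\end{thm}

\begin{proof}
Let $p_j\in W_j\cup0$ have zero product. One of them is zero by assumption. So is the other by \eqref{eq:cdw}, since $\mathrm{pr}_1$ and $\mathrm{pr}_2$ are submersions. Hence every $p_0\notin W$, zero or not, satisfies \eqref{eq:H}.

Let $u_j^k\to u_j$ in $\cE'_{W_j}$. Given $p_0\notin W$, localize as in the previous proof, with $\varphi_j$ and $\psi_j$ independent of $k$. The functions $\sup_k|\widehat{\varphi_ju_j^k}|$ have polynomial growth by the Banach--Steinhaus theorem, and they decay where (i), respectively (ii), fails. The proof of Proposition \ref{prop:key} therefore bounds \eqref{eq:four} uniformly in $k$.

Take the $u_j^k$ smooth and $\theta_0=0$. Dominated convergence in \eqref{eq:fourier} shows that $\scal{u_1^k*u_2^k}{\chi}$ converges for all $\chi$ supported near an arbitrary point $\gamma_0$. Thus $u_1^k*u_2^k$ has a weak limit with compact support. Interlacing two choices of sequences shows that the limit depends only on $u_1,u_2$, and we call it $u_1*u_2$. By dominated convergence again, its localized pieces satisfy \eqref{eq:fourier} for $\theta\in V$, whatever $p_0\notin W$ is.

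For arbitrary convergent sequences, this formula and the uniform bound give weak convergence of the products when $\theta_0=0$. When $\theta_0\neq0$, they give uniform decay at $\theta_0$ for all $\chi$ supported near $\gamma_0$. After a partition of unity, this says that the products lie in $\cE'_W$ and converge there. The last assertion follows from \eqref{eq:fourier} at $\theta=0$, with the order of integration reversed if $u_2$ is the transversal factor.
\end{proof}

\section{Appendix: Half-densities}

In \cite{LMV}, following \cite{C}, distributions take values in the line bundle $\Omega^{1/2}=\Omega^{1/2}(\ker dr)\otimes\Omega^{1/2}(\ker ds)$. The density bundle of $G$ satisfies
\[
 \Omega_G\simeq\Omega(\ker dr)\otimes r^*\Omega_M\simeq\Omega(\ker ds)\otimes s^*\Omega_M .
\]
So multiplication by $(r^*\mu\otimes s^*\mu)^{1/2}$ identifies $\Omega^{1/2}$ with $\Omega_G$, and $\cD'(G,\Omega^{1/2})$ with our $\cD'(G)$. This identification preserves supports, wave front sets, transversality and the topologies. It commutes with inversion, and it carries integration over $M$ to our $\delta$. Let us check that it carries convolution to \eqref{eq:smooth}.

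Choose a smooth left invariant family of positive densities $\nu^x$ on the fibers $G^x$, and let $\nu_x=\iota_*\nu^x$ on $G_x$. Integrating these two families against $\mu$ gives densities $\nu$ and $\check\nu$ on $G$. The square roots of the two families define a positive section $\sigma$ of $\Omega^{1/2}$, which is identified with the density $(\nu\check\nu)^{1/2}$. On $m^{-1}(\gamma)$, invariance gives $\mathrm{pr}_1^*\nu^{r(\gamma)}=\mathrm{pr}_2^*\nu_{s(\gamma)}$; call this density $\tau$. The convolution of half-densities is
\begin{equation}\label{eq:haar}
 (f\sigma*g\sigma)(\gamma)=\sigma(\gamma)\int_{\alpha\beta=\gamma}f(\alpha)g(\beta)\,\tau .
\end{equation}
The changes of variables $\beta\mapsto\alpha\beta$ and $\alpha\mapsto\alpha\beta$ give respectively $\nu\times\nu=\tau\otimes m^*\nu$ and $\check\nu\times\check\nu=\tau\otimes m^*\check\nu$. The geometric mean of these identities is $\sigma\times\sigma=\tau\otimes m^*\sigma$, so \eqref{eq:haar} and \eqref{eq:smooth} agree.

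\end{document}
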